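# Frozen Dark Matter Stars with Bounded Curvature and Their Sharp Existence Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frozen stars recently obtained from dark matter halos satisfy the weak energy condition, but their tangential pressure and curvature diverge in the frozen limit. We prove that this divergence can be removed for every cored, finite-mass halo whose logarithmic slope is nondecreasing. Each such halo has a finite threshold $\Omega_*$, and frozen stars with $|P_r|\le\rho$ and $|P_\perp|\le\Omega\rho$ exist if and only if $\Omega\ge\Omega_*$. The stars we construct have uniformly bounded curvature, satisfy the weak and strong energy conditions, attain the optimal redshift exponent, and are stable against axial perturbations. An Einasto halo can freeze under the dominant energy condition if and only if its index satisfies $n\ge n_*$, where $2<n_*\le3$.

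## I. Introduction

The singularities predicted by general relativity [1] have motivated regular black holes [2] and horizonless objects that imitate black holes. For either kind of model, one must ask what matter can support it.

Konoplya and Zhidenko [3] obtained regular black holes from halo densities by setting $P_r=-\rho$. For the Einasto profile this choice always violates the dominant energy condition (DEC) [4]. Yue and Wang [5] relaxed the relation and found horizonless stars numerically. Near a critical density these approach a frozen state, with $g_{tt}\to0$ at a finite radius. The weak energy condition (WEC) holds, but $P_\perp$ diverges in the limit. Their later isotropic stars [6] can satisfy the DEC. These have positive pressure, however, so Andréasson's bound [7] keeps them away from horizon formation.

Regular frozen limits, called quasi-black holes, are known for special sources such as extremal charged dust [8] and monopoles [9]. Lemos and Zaslavskii [10,11] derived local conditions on such limits. For a quasihorizon extremal on both sides, these include $P_r\to-\rho$ and a local power-law form of the metric. Horizonless stars also arise by lowering the mass of a regular black hole [12]. None of these results decides whether a *prescribed* halo can freeze under a given bound on its stresses.

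In this work we answer that question with a necessary and sufficient condition, and we determine the optimal rate of freezing. The profiles $n=1/2,\,3/4,\,1$ of Ref. [5] can freeze with bounded curvature, but never under the DEC. Profiles with $n\approx6$, the shape found in halo simulations [13], can freeze under the DEC.

Section II sets up the equations. Section III states and proves the results. Section IV treats axial perturbations, and Sec. V concludes.

## II. Model Setup

We take $T^\mu{}_\nu=\mathrm{diag}(-\rho,P_r,P_\perp,P_\perp)$ and
$$ds^2=-N\sigma^2dt^2+\frac{dr^2}{N}+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\qquad N=1-\frac{2m(r)}r,$$
with $m(0)=0$ and $\sigma(\infty)=1$. A dot denotes $d/du$, where $u=\ln(r/r_c)$ and $r_c$ is fixed below. Put
$$c=\frac{2m}{r},\qquad (x,y,z)=8\pi r^2(\rho,P_r,P_\perp).$$
The Einstein equations become
$$\dot c=x-c,\qquad \frac{\dot\sigma}{\sigma}=\frac{x+y}{2N},\qquad 2z=\dot y+\frac{(x+y)(c+y)}{2N}.\tag{1}$$
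Writing $P_r=-\theta\rho$ and $s=-\dot\rho/\rho$, the last equation reads
$$\frac{2P_\perp}{\rho}=F[\theta]\equiv(s-2)\theta-\dot\theta+\frac{(1-\theta)(c-\theta x)}{2N}.\tag{2}$$

A **halo** is a positive density of finite mass, continuous for $r\ge0$ and smooth for $r>0$, whose slope $s$ is nondecreasing. Such a density is largest at the center. Einasto and cored Dehnen profiles are halos.

The compactness $c$ vanishes at both ends, and $c(u)=\int_0^\infty x(u-t)e^{-t}dt$. If $s(u)\le2$, then $x$ is nondecreasing up to $u$, so $c<x$ there. Every critical point of $c$ therefore has $s>2$ and $\ddot c=(2-s)x<0$. Hence there is exactly one, which defines the critical radius $r_c$.

Let $\rho_*$ be the multiple of the halo with $c(r_c)=1$. As in Ref. [5], we vary the amplitude:
$$\rho=\lambda\rho_*,\qquad 0<\lambda<1,\qquad \epsilon=1-\lambda=\min N.$$
Starred background functions refer to $\lambda=1$. Near $r_c$,
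$$N=(\epsilon+ku^2)\,[1+O(|u|+\epsilon)],\qquad k=\tfrac12\,[s(r_c)-2]>0.\tag{3}$$

For $\Omega>0$, a star is **$\Omega$-admissible** if $P_r$ is continuous and piecewise $C^1$, and
$$|P_r|\le\rho,\qquad |P_\perp|\le\Omega\rho.$$
The case $\Omega=1$ is the DEC. A sequence of stars **freezes** if $\inf_r(-g_{tt})\to0$.

For the family $P_r=a_0\rho$ of Ref. [5], Eq. (2) gives
$$\frac{P_\perp}{\rho}\bigg|_{r_c}=-a_0k+\frac{\lambda(1+a_0)^2}{4\epsilon}.$$
This is unbounded for every $a_0\ne-1$.

Our main tool is the set of variables
$$a=\sqrt N,\qquad b=\frac{c+y}{2a},\qquad H=b+(1+2\Omega)a,\qquad d\tau=\frac{du}{a}.$$
The phase-plane approach goes back to Bondi [14]. For $\Omega=1$, $4H^2$ is the function used by Karageorgis and Stalker [15] to bound $2m/r$ when $P_r\ge0$. Equations (1) give
$$x+y=2a(b-\dot a),\qquad \frac{d\ln\sqrt{-g_{tt}}}{d\tau}=b,\qquad a\dot b=z-a\dot a-b^2,\tag{4}$$
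$$a\dot H=\Omega c-b^2-(\Omega x-z).\tag{5}$$

Set $\bar H=1+2\Omega+\sqrt\Omega$. If $z\le\Omega x$, then $H$ decreases wherever $H\ge\bar H$. Since $H\to1+2\Omega$ at the center, every admissible star obeys
$$H\le\bar H.\tag{6}$$

## III. Analytical Results

### A. General halos

**Theorem 1.** Every halo has a number $\Omega_*\in[k,\infty)$ with the following properties. Write $\nu=\sqrt{\Omega/k}$.

(i) If $\Omega<\Omega_*$, then $-g_{tt}$ has a positive lower bound common to all $\Omega$-admissible stars. No such sequence freezes.

(ii) If $\Omega\ge\Omega_*$, then for every $\lambda<1$ there is an asymptotically flat, horizonless star with
$$-\rho\le P_r\le0\le P_\perp\le\Omega\rho.\tag{7}$$
Its curvature in the static orthonormal frame is bounded independently of $\lambda$. For some fixed $\delta>0$, as $\epsilon\to0$,
$$-g_{tt}\asymp\left(\sqrt k\,u+\sqrt{\epsilon+ku^2}\right)^{2\nu}\ \ (|u|\le\delta),\qquad -g_{tt}\asymp\epsilon^{2\nu}\ \ (u\le-\delta).\tag{8}$$

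(iii) The exponent is optimal: every $\Omega$-admissible star satisfies $-g_{tt}\ge C^{-1}\epsilon^{2\nu}$ everywhere.

Here $\asymp$ means equality up to bounded positive factors, and constants depend only on the halo and $\Omega$. By (7), the stars obey the WEC and the strong energy condition, and also the DEC when $\Omega\le1$. By (8), the whole ball $r\le r_c$ freezes.

The threshold is determined by one Riccati equation on the critical background,
$$a\dot H=\Omega c-b^2,\qquad b=H-(1+2\Omega)a,\qquad u>0.\tag{9}$$

**Lemma.** At $\lambda=1$, the following are equivalent.

(A) Some continuous, piecewise $C^1$ function $y$ on $u>0$ has $x+y\ge0$ and $z\le\Omega x$.

(B) For every $\eta>0$, the solution $H_\eta$ of (9) with $H_\eta(\eta)=\bar H$ has $b\ge\dot a$ on $[\eta,\infty)$.

(C) Equation (9) has a solution with $b(0^+)=\sqrt\Omega$ and $b\ge\dot a$ on $(0,\infty)$.

They hold exactly for $\Omega\ge\Omega_*$, for some $\Omega_*\in[k,\infty)$. This defines $\Omega_*$.

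*Proof.* Note that $\dot a>0$ for $u>0$, and that $\tau\to-\infty$ as $u\to0^+$.

Assume (A). Where $H>\bar H$, Eq. (5) gives $dH/d\tau\le\Omega-(H-1-2\Omega)^2$, which forces blow-up at a finite earlier $\tau$. So $H\le\bar H$. Comparison gives $H_\eta\ge H$, and (B) follows from the first identity in (4).

Assume (B). The $H_\eta$ lie in $(0,\bar H]$ and decrease as $\eta\downarrow0$. They converge to a solution with $b\ge\dot a$, which near $u=0$ obeys $dH/d\tau=\Omega-H^2+O(a)$. Suppose $H$ differed from $\sqrt\Omega$ by a fixed amount at sufficiently negative $\tau$. Followed backward, it would then become either unbounded or negative. Hence $b(0^+)=\sqrt\Omega$, which is (C).

Finally, (C) gives (A) with $y=2ab-c$.

Condition (A) persists when $\Omega$ increases. It holds for large $\Omega$: a smooth $\theta\le1$, equal to $1$ for $u\le1$ and $0$ for $u\ge2$, makes (2) bounded. Condition (B) is preserved under limits of $\Omega$ and of the background, by continuous dependence on compact intervals. Condition (C) requires $\sqrt\Omega\ge\dot a(0^+)=\sqrt k$. The allowed values therefore form an interval $[\Omega_*,\infty)$ with $\Omega_*\ge k$. ∎

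The solution in (C) is unique. Indeed, the difference $\Delta$ of two such solutions obeys $d\Delta/d\tau=-(b_1+b_2)\Delta$ and must stay bounded as $\tau\to-\infty$.

**Proof of Theorem 1(i).** By (5) and (6), an admissible star of amplitude $\lambda$ makes (B) true on its own background. If such stars existed with $\lambda\to1$, then (B) would hold at $\lambda=1$, contradicting $\Omega<\Omega_*$. So all of them have $N\ge\epsilon_0$ for some $\epsilon_0>0$. Equation (1) then gives
$$-g_{tt}\ge\epsilon_0\exp\Big(-\frac2{\epsilon_0}\int_{-\infty}^\infty x_*\,du\Big)>0.\qquad∎$$

**Proof of Theorem 1(ii).**

*Construction.* We use $P_r=0$, as in an Einstein cluster [16], except in one layer where $P_\perp=\Omega\rho$. For $y=0$ we have $z=xc/(4N)$, which is at most $\Omega x$ exactly when
$$c\le c_\Omega\equiv\frac{4\Omega}{1+4\Omega}.$$
If $\lambda\le c_\Omega$, take $y=0$ everywhere. Otherwise $c=c_\Omega$ at two points $u_1<0<u_1'$. Take $y=0$ for $u\le u_1$, and then solve
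$$\dot y=2\Omega x-\frac{(x+y)(c+y)}{2N},\qquad y(u_1)=0.\tag{10}$$
At $y=0$ the right side is negative on $(u_1,u_1')$, so $y<0$ on $(u_1,u_1']$. If $y$ first returns to zero at $u_2$, then $u_2>u_1'$, and we take $y=0$ for $u\ge u_2$. Otherwise the layer extends to infinity.

It remains to prove $y\ge-x$, which also rules out blow-up. The function $w=x+y$ obeys
$$\dot w=(2+2\Omega-s)x-\frac{c+y}{2N}\,w.$$
For $u\le0$ we have $s\le2+2k\le2+2\Omega$, so $w$ stays positive. In particular, $y(0)\ge-\lambda$.

For $u>0$, let $y_*$ be given by (C), so that $y_*(0^+)=-1$. We have $x_*+y_*\ge0$, $c_*>x_*$ and $\lambda/N\le1/N_*$. Therefore
$$\lambda\dot y_*\le2\Omega x-\frac{(x+\lambda y_*)(c+\lambda y_*)}{2N}.$$
Comparison with (10) gives $y\ge\lambda y_*\ge-x$, which proves (7).

The integral for $\ln\sigma$ in (1) converges at both ends, so the star is horizonless and asymptotically flat. Since $P_r$ is continuous, there is no thin shell; $P_\perp$ has at most a finite jump at $u_2$.

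*Curvature.* Up to sign, the static-frame components of the Riemann tensor are
$$\frac{2m}{r^3},\qquad 4\pi\rho-\frac m{r^3},\qquad 4\pi P_r+\frac m{r^3},\qquad 4\pi(\rho-P_r+2P_\perp)-\frac{2m}{r^3}.$$
Each is bounded by a constant times $(1+\Omega)\rho_*(0)$.

*Redshift.* First, $b>0$ everywhere. This is clear where $y=0$, and for $u>0$ it follows from $b\ge\dot a$. In the layer with $u\le0$, Eq. (4) gives $a\dot b=\Omega x-a\dot a>0$ at $b=0$, so $b$ cannot reach zero.

Fix $\delta$ with $c_*(\pm\delta)>c_\Omega$. For small $\epsilon$, the interval $[-\delta,\delta]$ lies in the layer. There $0<b\le\bar H$, and (5) gives
$$\frac{d}{d\tau}\ln(\sqrt\Omega+H)=\frac{\Omega-b^2-\Omega a^2}{\sqrt\Omega+b+(1+2\Omega)a}=\sqrt\Omega-b+O(a).$$
The logarithm is bounded and $a\,d\tau=du$. Using (3), we obtain, uniformly for $|u|\le\delta$,
$$\int_u^\delta b\,d\tau=\sqrt\Omega\int_u^\delta\frac{du'}{\sqrt{\epsilon+ku'^2}}+O(1)=-\nu\ln\left(\sqrt k\,u+\sqrt{\epsilon+ku^2}\right)+O(1).$$
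For $|u|\ge\delta$ we have $0<b/a\le c_*/(2N_*)$, which is integrable. The second identity in (4) now yields (8). ∎

**Proof of Theorem 1(iii).** By (3),
$$T\equiv\int_{|u|\le1}d\tau=k^{-1/2}\ln(1/\epsilon)+O(1).$$
We have $H(-1)\le\bar H$ and $H(1)>0$, so (5) gives $\int_{|u|\le1}b^2d\tau\le\Omega T+\bar H$. Consequently,
$$\int_{|u|\le1}|b|\,d\tau\le\int_{|u|\le1}\frac{b^2+\Omega}{2\sqrt\Omega}\,d\tau\le\nu\ln\frac1\epsilon+O(1).$$
For $|u|\ge1$, we have $|b|/a\le(c_*+x_*)/(2N_*)$, which is integrable. Equation (4) gives the claim. ∎

### B. Dehnen and Einasto halos

**Theorem 2.**

(a) The halos $\rho\propto[1+(r/h)^j]^{-\gamma/j}$, with $j>0$ and $3<\gamma\le4$, can all freeze under the DEC.

(b) For $\rho\propto\exp[-(r/h)^{1/n}]$, the threshold $\Omega_*(n)$ is nonincreasing. There is an $n_*\in(2,3]$ such that this halo can freeze under the DEC if and only if $n\ge n_*$.

*Proof.* In (a), the choice $\theta=1$ gives $F=s-2<2$, so (A) holds with $\Omega=1$.

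For (b) we work at $\lambda=1$ and $u>0$. Put
$$X=(r/h)^{1/n}=ns,\qquad p=\frac xc\in(0,1),\qquad q=1-p,\qquad D=s+p-3.$$
Then
$$\dot q=pD,\qquad \dot N=cq,\qquad \frac1p=\int_0^\infty\exp\left[-3t+X(1-e^{-t/n})\right]dt.\tag{11}$$
Thus $p$ decreases to zero with $X$, and $D>0$. By Hölder's inequality, $\ln p$ is concave in $X$.

For integer $3n$ the mass is elementary:
$$G=1-e^{-X}\sum_{i<3n}\frac{X^i}{i!},\qquad p=\frac{3X^{3n}e^{-X}}{(3n)!\,G},\qquad c=\frac{KG}{X^n},\qquad K=\min_X\frac{X^n}{G}.\tag{12}$$

**Step 1: monotonicity in $n$.** At fixed $s$, the quantity $ns(1-e^{-t/n})$ increases with $n$. By (11), $s$ therefore decreases with $n$ at fixed $p$. It follows that
$$-\ln c=\int_p^1\frac{(1-p')\,dp'}{p'\,[s(p')+p'-3]}$$
increases with $n$ at fixed $p$. Hence, at fixed $a$, $p$ increases with $n$, and $\dot a=cq/(2a)$ decreases.

Suppose (C) holds for $n$. Follow its solution up to the first zero of $y$, if there is one. On this range we claim that $E\equiv\Omega c-b^2\ge0$. Indeed, $E(0^+)=0$ and
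$$a\dot E=-2bE+2a\dot a\,[(1+2\Omega)b-\Omega a].$$
Where $E\le0$ and $y\le0$, we have $b^2\ge\Omega c\ge2\Omega ab$. Thus $b\ge2\Omega a$ and $\dot E>0$, so $E$ cannot become negative.

Use the same function $H(a)$ for an index $n'>n$. Since $\dot a$ is smaller and $E\ge0$, we obtain $a\dot H\le E$ and $b\ge\dot a$. At the first zero of the original $y$ we have $\dot y\ge0$, which means $c\le c_\Omega$. Beyond that value of $a$ we may take $y=0$. This verifies (A) for $n'$.

So $\Omega_*(n)$ is nonincreasing. By (B), the set $\{n:\Omega_*(n)\le1\}$ is closed. It remains to show that it contains $3$ but not $2$.

**Step 2: $n=3$ is allowed.** Take $\theta=c$. Equation (2) gives
$$F=c\left(s-\tfrac12-\tfrac x2\right)-x,$$
and we must show $F\le2$. Since $s>2$ and $x\le1$, this expression increases with $c$ and decreases with $x$. From (12),
$$G(7.5)>0.338,\qquad p(7.5)>1.01,\qquad G(12)<0.845,\qquad G'(12)=0.06552\ldots$$

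The first value gives $K<1250$. Since $G$ is concave for $X\ge8$, its tangent at $12$ gives
$$G<0.06+0.0656X\le0.072X\qquad(X\ge9.375).$$
Thus $c\le10/s^2$ for $s\ge3.125$. For smaller $s$ this bound follows from $c\le1$.

The second value gives $s(r_c)>5/2$. Since $x\propto s^6e^{-3s}$ and $x(r_c)=1$,
$$x\ge(2s/5)^6e^{15/2-3s}.$$
On $[3,9/2)$, the ratio of this bound to $(9-2s)/6$ is smallest at $s=(37+\sqrt{73})/12$, where it exceeds $1.06$. So $x\ge(9-2s)/6$ on that interval. There are now three ranges.

- For $s\le3$, we have $c\le1$ and $x\ge1/2$, so $F\le7/4$.
- For $3\le s\le9/2$, substitution gives $2-F\ge(s-3)(2s-5)(5-s)/(6s^2)\ge0$.
- For $s\ge9/2$, we have $F\le(10s-5)/s^2<2$.

Thus (A) holds with $\Omega=1$.

**Step 3: $n=2$ is excluded.** For $\bar\theta=1/(1+a)$, Eq. (2) gives $(1+a)(F[\bar\theta]-2)=Z$, where
$$Z=D+\frac qa-\frac32-\frac{5a}2=s-\frac72-\frac{5a}2+\frac{q(1-a)}a.\tag{13}$$
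We show that $Z>0$ for all $u>0$. From (12),
$$p(5.5)>1.0005,\qquad p(8)>0.453>e^{-0.8},\qquad e^{-1.6}<0.202<p(10)<0.203.$$
Concavity of $\ln p$ then implies, for $r>r_c$ and $X\le10$,
$$X\ge\begin{cases}5.5-3.125\ln p,& e^{-0.8}\le p\le1,\\ 6-2.5\ln p,& e^{-1.6}\le p\le e^{-0.8}.\end{cases}\tag{14}$$
Let $\mu=1.21$. On this range,
$$X+3p-8-\frac{\mu^2-1}{p}>0,\qquad X+\Big(2+\frac5\mu\Big)p-\Big(9+\frac5\mu-2\mu\Big)>0.\tag{15}$$
To verify (15), insert (14) and minimize in $p$. The stationary points solve a quadratic and a linear equation, respectively. The minima are:

| Expression in (15) | First branch of (14) | Second branch of (14) |
|---|---|---|
| First | $>0.011$, at $p\approx0.862$ | $>0.30$, at an endpoint |
| Second | $>0.019$, at $p\approx0.510$ | $>0.030$, at $p\approx0.408$ |

The first inequality in (15) says that $2pD+q^2>\mu^2$. By (11), the function $\Phi=q^2-\mu^2N$ obeys
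$$\dot\Phi=q\,(2pD+q^2-\mu^2-\Phi),\qquad \Phi(0)=0.$$
Hence $q\ge\mu a$. With this, the second inequality in (15) gives $Z>0$ for $X\le10$.

For $X\ge10$ we have $q>0.79$. At $X=10$, the bound $a\le q/\mu<0.8/\mu$ gives $c>9/16$. Since the mass increases outward, $c>(7.5/X)^2$ for $X\ge10$. The second form of (13) now covers the remaining ranges.

- On $[10,10.5]$, we have $a<0.7$ and $Z>0.08$.
- On $[10.5,12]$, we have $a<0.781$ and $Z>0.01$.
- For $X\ge12$, the bounds $s\ge6$ and $a<1$ give $Z>0$.

Suppose now that (C) held with $\Omega=1$, and call its solution $b$. The function belonging to $\bar\theta$ is $\bar b=\dot a+\bar\theta x/2$, which is positive and bounded near $u=0$. Since $Z>0$, Eq. (5) gives
$$\frac{d(b-\bar b)}{d\tau}\le-(b+\bar b)(b-\bar b).$$
A positive difference would grow without bound as $\tau\to-\infty$, so $b\le\bar b$. Equivalently, $1/2<\bar\theta\le\theta\le1$.

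The last term of (2) is then nonnegative, and $F=2$ gives $\dot\theta\ge(s-2)/2-2\to\infty$. This contradicts $\theta\le1$. ∎

## IV. Stability Analysis of Axial Perturbations

We apply the same test as Refs. [5,6]. For multipoles $\ell\ge2$, axial perturbations obey $\Psi_{r_*r_*}+(\omega^2-V)\Psi=0$, where $dr_*=dr/(N\sigma)$. The two prescriptions of Ref. [17] give, in our variables,
$$V^{(\rm down)}=\frac{N\sigma^2}{r^2}\Big[\ell(\ell+1)-3c+\frac{x-y}2\Big],\qquad V^{(\rm up)}=V^{(\rm down)}+\frac{2N\sigma^2}{r^2}(z-y).$$
The stars of Theorem 1(ii) have $c<1$ and $y\le0\le z$. Therefore
$$V^{(\rm up)}\ge V^{(\rm down)}>\frac{N\sigma^2}{r^2}\,[\ell(\ell+1)-3]>0.$$
A mode that is regular at the center and square integrable satisfies
$$\omega^2\int|\Psi|^2dr_*=\int\big(|\Psi_{r_*}|^2+V|\Psi|^2\big)dr_*>0.$$
Neither prescription admits a growing mode, for any $\ell\ge2$ and any $\lambda<1$.

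## V. Conclusions

The divergence found in Ref. [5] comes from the chosen pressure law. Every halo considered here can freeze with bounded curvature while obeying the weak and strong energy conditions. Equation (9) determines the least stress ratio that permits this. Bounded stress limits the interior redshift to the power law $-g_{tt}\gtrsim\epsilon^{2\sqrt{\Omega/k}}$, which our stars attain. The DEC can be maintained for cored Dehnen halos with $3<\gamma\le4$, and for Einasto halos exactly when $n\ge n_*$, with $2<n_*\le3$.

As in Ref. [5], the matter is specified by its equilibrium stresses. Radial and polar stability would require a constitutive law and remain open. The curvature bound covers the static frame and all polynomial invariants of the Riemann tensor. It does not control tidal forces in freely falling frames, which can be large for quasi-black holes [10].

## References

[1] R. Penrose, Phys. Rev. Lett. **14**, 57 (1965).

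[2] J. M. Bardeen, in *Proceedings of GR5*, Tbilisi (1968).

[3] R. A. Konoplya and A. Zhidenko, arXiv:2511.03066.

[4] Z.-L. Wang and E. Battista, "Families of regular spacetimes and energy conditions," arXiv:2605.03428.

[5] Y. Yue and Y.-Q. Wang, "Compact Stars Sourced by Dark Matter Halos and Their Frozen States," arXiv:2601.15415.

[6] Y. Yue and Y.-Q. Wang, "Compact Stars Sourced by Perfect Fluid Dark Matter Halos," arXiv:2601.21848.

[7] H. Andréasson, "Sharp bounds on 2m/r of general spherically symmetric static objects," arXiv:gr-qc/0702137.

[8] W. B. Bonnor, Class. Quantum Grav. **16**, 4125 (1999).

[9] A. Lue and E. J. Weinberg, Phys. Rev. D **60**, 084025 (1999).

[10] J. P. S. Lemos and O. B. Zaslavskii, Phys. Rev. D **76**, 084030 (2007).

[11] J. P. S. Lemos and O. B. Zaslavskii, "Quasiblack holes with pressure: General exact results," arXiv:1004.4651.

[12] R. Carballo-Rubio, F. Di Filippo, S. Liberati and M. Visser, arXiv:2211.05817.

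[13] J. F. Navarro *et al.*, Mon. Not. R. Astron. Soc. **349**, 1039 (2004).

[14] H. Bondi, Proc. R. Soc. Lond. A **282**, 303 (1964).

[15] P. Karageorgis and J. G. Stalker, "Sharp bounds on 2m/r for static spherical objects," arXiv:0707.3632.

[16] A. Einstein, Ann. Math. **40**, 922 (1939); P. S. Florides, Proc. R. Soc. Lond. A **337**, 529 (1974).

[17] S. Chakraborty, G. Compère and L. Machet, Phys. Rev. D **112**, 024015 (2025).
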